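\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\Hr}{\mathsf{H}_r}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\wtX}{\widetilde{X}_n}
\newcommand{\wtl}{\widetilde{\lambda}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{assum}[Th]{Assumption}
\newtheorem{propo}[Th]{Proposition}
\newtheorem{lem}[Th]{Lemma}
\numberwithin{equation}{section}

\title[Extreme eigenvalues of finite rank deformations]{Large deviations of the extreme eigenvalues of finite rank deformations: a short proof}
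\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Add to a deterministic diagonal matrix a random perturbation of fixed rank, built from i.i.d.\ rows and possibly orthonormalized. Benaych-Georges, Guionnet and Ma\"{\i}da obtained a large deviation principle for the largest eigenvalues of the sum. We give a short proof, which recovers their rate function and its minimizer and extends to matrices with outliers. By Hurwitz's theorem the eigenvalues are a continuous function of one matrix-valued measure, whose deviations follow from Cram\'er's theorem.

We also show that the original statement needs a correction when the limiting spectrum is disconnected: one eigenvalue in a gap can destroy the principle.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The typical behavior of the spectrum of a large random matrix is understood in much greater generality than its large deviations. The first large deviation principles, for the spectral measure \cite{BAG} and for the largest eigenvalue \cite{BDG}, concerned Gaussian matrices and relied on the explicit joint density of their eigenvalues.

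A deformation of finite rank leaves the limiting spectral measure unchanged, but it can pull a few eigenvalues out of the bulk \cite{BBP,BGN}. The deviations of the largest one were found in \cite{Maida} for rank one deformations of Gaussian ensembles. Later works treated eigenvectors \cite{BiG}, spectral measures \cite{NR} and, through spherical integrals, deformations of higher rank \cite{GH}. These results on deviations use the invariance of the model. In contrast, Benaych-Georges, Guionnet and Ma\"{\i}da \cite{BGM} perturb a deterministic matrix by random vectors whose entries have an essentially arbitrary sub-Gaussian law. We know of no proof of their theorem in this generality other than the original one.

The purpose of this article is to give a simpler one. In \cite{BGM}, the eigenvalues are the zeroes of an $r\times r$ determinant, regarded as a random continuous function on a real interval. A functional large deviation principle is proved for it by projective limits. Since the zeroes of a continuous function are unstable, passing to the eigenvalues then takes quantitative bounds on the determinant and separate arguments for the upper and lower bounds. Outliers require a further genericity argument.

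Our approach keeps the determinant, but regards it as a holomorphic function which depends on a matrix-valued measure. Its zeroes are then continuous in the measure, with their multiplicities and up to the edge of the bulk. The theorem becomes an instance of the contraction principle.

Each ingredient has a history. The determinant is that of \cite{BGN,BGM}. Locating outliers by the theorems of Hurwitz or Rouch\'e is usual in proofs of convergence, see \cite{BGN,Tao}. Large deviations for empirical measures with i.i.d.\ vector weights are due to Najim \cite{Najim}, and those of matrix spectral measures of invariant models were studied in \cite{GR,GNR}. We prove the case we need from Cram\'er's theorem, by the usual division into blocks. Our contribution is to combine these ideas so that the intermediate steps of \cite{BGM} disappear.

One correction is needed. In the case ``without outliers'', the assumptions of \cite{BGM} constrain only the two extreme eigenvalues, and so allow eigenvalues inside a gap of the limiting spectrum. We show that \cite[Theorem 2.4]{BGM} is false in that generality, through a mechanism known for weighted sums \cite{Najim,MNP}. We prove the upper bound under an additional assumption, which is automatic when the limiting spectrum is an interval. All the other assertions of the theorem are proved under the original assumptions. Statements of \cite{BGM} are numbered as in its arXiv version.

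\section{Statement of the results}

\subsection{The models}
Let $\mathbb K$ be $\R$ or $\C$, and let $\Hr$ be the space of self-adjoint $r\times r$ matrices over $\mathbb K$. Fix $1\le m\le r$ and $\Theta=\diag(\theta_1,\dots,\theta_r)$ with
\[
\theta_1\ge\dots\ge\theta_m>0>\theta_{m+1}\ge\dots\ge\theta_r .
\]
Let $X_n$ be a deterministic diagonal matrix with entries $\la_1^n\ge\dots\ge\la_n^n$. Let $G(1),G(2),\dots$ be independent copies of a random row vector $G\in\mathbb K^r$, and let $V_n$ be the $n\times r$ matrix with rows $G(k)/\sqrt n$.

The \emph{i.i.d.\ model} is $\wtX=X_n+V_n\Theta V_n^*$. In the \emph{orthonormalized model}, the columns of $V_n$ are first orthonormalized by the Gram--Schmidt procedure. This replaces $V_n$ by $V_nR^{-1}$, where $V_n^*V_n=R^*R$ and $R$ is upper triangular with positive diagonal. Both models can therefore be written
\begin{equation}\label{model}
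\wtX=X_n+V_n\,\Theta_{V_n^*V_n}\,V_n^*,
\end{equation}
with $\Theta_C=\Theta$ in the first, and $\Theta_C=R^{-1}\Theta(R^{-1})^*$ for $C=R^*R>0$ in the second. The matrix $\Theta_C$ is self-adjoint, has $m$ positive eigenvalues and is continuous in $C$. We denote the eigenvalues of $\wtX$ by $\wtl_1^n\ge\dots\ge\wtl_n^n$, and put $\wtl^n=(\wtl_1^n,\dots,\wtl_m^n)$.

\subsection{The assumptions}
The next two assumptions are exactly Assumptions 2.1--2.3 of \cite{BGM}.

\begin{assum}\label{AX}
The measures $\frac1n\sum_k\delta_{\la_k^n}$ converge weakly to a probability measure $\mu$ with compact support $S$. Moreover $\la_n^n\to a:=\min S$ and $\la_1^n\to b:=\max S$.
\end{assum}

\begin{assum}\label{AG}
There is $\tau>0$ such that $\E e^{\tau|G|^2}<\infty$. In the orthonormalized model, $\Pro(Gu=0)=0$ for every nonzero column vector $u\in\mathbb K^r$.
\end{assum}

In the orthonormalized model it follows that $V_n^*V_n>0$ almost surely for $n\ge r$. The third assumption is the correction announced above.

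\begin{assum}\label{Agap}
At least one of the following holds:
\begin{itemize}
\item[(i)] $\max_k\dist(\la_k^n,S)\to0$;
\item[(ii)] $\E e^{t|G|^2}<\infty$ for all $t>0$.
\end{itemize}
\end{assum}

Condition (i) says that there are no outliers in the gaps of $S$ either. It follows from Assumption \ref{AX} when $S$ is an interval. A hypothesis of this kind is used tacitly in the proof of \cite[Proposition 5.3]{BGM}, where moving all the $\la_k^n$ into $S$ is said to be exponentially negligible.

\subsection{The results in the case without outliers}
Let $\M$ be the set of finite measures on $[a,b]$ whose values are nonnegative matrices in $\Hr$, and let $\Cc$ be the space of continuous functions $F:[a,b]\to\Hr$. We write
\[
\langle F,\nu\rangle=\int\Tr\big(F(x)\,\nu(\ud x)\big),\qquad C_\nu=\nu([a,b]).
\]
The weak topology on $\M$, generated by the maps $\langle F,\cdot\rangle$, is metrizable, and the sets $\{\nu:\Tr C_\nu\le M\}$ are compact. Let $\M_0$ be $\M$ in the i.i.d.\ model, and the open set $\{\nu:C_\nu>0\}$ in the orthonormalized model.

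For $\nu\in\M_0$ and $z\in\Omega:=\C\setminus[a,b]$, set
\[
K_\nu(z)=\int\frac{\nu(\ud x)}{z-x},\qquad H_\nu(z)=\det\big(I_r-\Theta_{C_\nu}K_\nu(z)\big).
\]
By Lemma \ref{cont} below, $H_\nu$ has at most $m$ zeroes in $(b,\infty)$, counted with multiplicity. List them in nonincreasing order and complete the list with copies of $b$. This defines a vector $\Phi(\nu)\in\R^m$.

Finally, put $Z=G^*G$ and $\Sigma=\E Z$, and define, for $Y\in\Hr$ and $F\in\Cc$,
\begin{gather}
\Lambda(Y)=\log\E e^{\Tr(YZ)},\qquad \Gamma(F)=\int\Lambda(F(x))\,\mu(\ud x),\notag\\
\I(\nu)=\sup_{F\in\Cc}\big\{\langle F,\nu\rangle-\Gamma(F)\big\},\label{defI}\\
L(\alpha)=\inf\{\I(\nu):\ \nu\in\M_0,\ \Phi(\nu)=\alpha\}.\label{defL}
\end{gather}

\begin{Th}\label{main}
Consider either model, under Assumptions \ref{AX} and \ref{AG}.
\begin{enumerate}
\item The function $L$ has compact level sets, and for every open $O\subset\R^m$,
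\[
\liminf_{n\to\infty}\frac1n\log\Pro(\wtl^n\in O)\ge-\inf_OL .
\]
\item If Assumption \ref{Agap} also holds, then for every closed $B\subset\R^m$,
\[
\limsup_{n\to\infty}\frac1n\log\Pro(\wtl^n\in B)\le-\inf_BL .
\]
Thus $\wtl^n$ satisfies a large deviation principle (LDP) in the scale $n$ with good rate function $L$.
\item The function $L$ vanishes exactly at $\la^*=\Phi(\Sigma\mu)$, and $\wtl^n\to\la^*$ almost surely.
\item The function $L$ coincides with the one defined in \cite[Theorem 6.1]{BGM}.
\end{enumerate}
\end{Th}

This is the corrected form of \cite[Theorem 2.4]{BGM}, together with its precise versions, Theorems 6.1 and 6.4 there. We do not claim that Assumption \ref{Agap} is necessary for each particular model, but it cannot be omitted from the theorem.

\begin{propo}\label{counter}
There is a real i.i.d.\ model with $r=m=2$ which satisfies Assumptions \ref{AX} and \ref{AG}, and for which $\wtl^n$ satisfies no LDP in the scale $n$.
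\end{propo}

\subsection{The results in the case with outliers}
The same argument gives \cite[Theorem 2.7]{BGM}, with the same correction. It also allows outliers in the gaps of $S$.

\begin{Th}\label{out}
Suppose that $p$ of the eigenvalues of $X_n$ converge to real numbers $\ell_1,\dots,\ell_p$, of which $p^+$ exceed $b$. Suppose that Assumptions \ref{AX}, \ref{AG} and \ref{Agap} hold for the $n-p$ other eigenvalues and for $G$, and that $G/\sqrt n$ satisfies an LDP in the scale $n$ with a good rate function $I$. Then, in both models, $(\wtl_1^n,\dots,\wtl^n_{m+p^+})$ satisfies an LDP in the scale $n$, with the good rate function $L^o$ given by \eqref{defLo}.
\end{Th}

\section{Scheme of the proofs}\label{scheme}

We rely on three classical theorems.

\emph{Weyl's inequalities} \cite[Section 4.3]{HJ}. For self-adjoint matrices $A$ and $B$, with eigenvalues in nonincreasing order, $|\la_i(A+B)-\la_i(A)|\le\|B\|$. If $B$ has at most $q$ positive eigenvalues, then $\la_{i+q}(A+B)\le\la_i(A)$.

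\emph{Hurwitz's theorem.} Let holomorphic functions $f_j$ converge locally uniformly to $f\not\equiv0$ on a connected open set. Let $U$ be a relatively compact open subset with no zero of $f$ on its boundary. Then, for large $j$, the functions $f_j$ and $f$ have the same number of zeroes in $U$, counted with multiplicity.

\emph{Cram\'er's lower bound} \cite[Corollary 6.1.6]{DZ}. If $\bar Z_N$ is the mean of $N$ independent copies of $Z$, then for $y\in\Hr$ and $\eta>0$,
\[
\liminf_{N\to\infty}\frac1N\log\Pro(\|\bar Z_N-y\|<\eta)\ge-\sup_{Y\in\Hr}\{\Tr(Yy)-\Lambda(Y)\}.
\]

Once $L$ is known to have compact level sets, the conclusions of Theorem \ref{main} are unaffected if $\wtl^n$ is changed by an amount bounded by a deterministic $o(1)$. By Weyl's inequalities, we may therefore replace each $\la_k^n$ by the nearest point of $[a,b]$, which preserves the assumptions. \emph{From now on we assume that all the $\la_k^n$ lie in $[a,b]$.} The central object is the random element of $\M$
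\[
\nu_n=\frac1n\sum_{k=1}^nG(k)^*G(k)\,\delta_{\la_k^n}.
\]

In Section \ref{seczero} we show that $\Phi$ is continuous and that $\wtl^n=\Phi(\nu_n)+o(1)$. In Section \ref{secnu} we prove the LDP for $\nu_n$. Theorem \ref{main} follows in Section \ref{secmain} and Theorem \ref{out} in Section \ref{secout}. The Appendix contains the proof of Proposition \ref{counter}.

\section{Characterisation of the eigenvalues as a continuous function of $\nu_n$}\label{seczero}

\begin{lem}\label{cont}
For $\nu\in\M_0$, the zeroes of $H_\nu$ in $\Omega$ are real, and at most $m$ of them exceed $b$. The map $\Phi:\M_0\to\R^m$ is continuous. Moreover, almost surely,
\begin{equation}\label{approx}
0\le\Phi_i(\nu_n)-\wtl_i^n\le b-\la_{m+r}^n\qquad(1\le i\le m,\ n\ge m+r),
\end{equation}
and the right-hand side tends to zero.
\end{lem}

\begin{proof}
Call $\nu\in\M_0$ \emph{elementary} if $\nu=\sum_{k=1}^Nw_k^*w_k\,\delta_{x_k}$ for some row vectors $w_k$ and points $x_k\in[a,b]$, not necessarily distinct. Let $D=\diag(x_k)$ and let $V$ have rows $w_k$. Then $C_\nu=V^*V$ and $K_\nu(z)=V^*(z-D)^{-1}V$. The identity $\det(I-AB)=\det(I-BA)$ gives
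\begin{equation}\label{det}
H_\nu(z)=\frac{\det(z-D-V\Theta_{C_\nu}V^*)}{\det(z-D)}.
\end{equation}
So the zeroes of $H_\nu$ in $\Omega$ are the eigenvalues of $D+V\Theta_{C_\nu}V^*$ outside $[a,b]$, with their multiplicities. They are real, and by Weyl's inequalities at most $m$ of them exceed $b$.

For $\nu=\nu_n$ this matrix is $\wtX$, by \eqref{model}, so that $\Phi_i(\nu_n)=\max(\wtl_i^n,b)$. Weyl's inequalities give $\wtl_i^n\ge\la^n_{m+r}$, which proves \eqref{approx}. We have $\la_{m+r}^n\to b$ because every neighborhood of $b$ has positive $\mu$-measure.

Now let $\nu^j\to\nu$ in $\M_0$. Then $\Theta_{C_{\nu^j}}\to\Theta_{C_\nu}$ and $K_{\nu^j}\to K_\nu$ pointwise, and $\|K_{\nu^j}(z)\|\le c/\dist(z,[a,b])$ with $c$ independent of $j$. Hence $H_{\nu^j}\to H_\nu$ locally uniformly on $\Omega$, by Montel's theorem. Also $H_{\nu^j}(z)\to1$ as $z\to\infty$, uniformly in $j$. In particular $H_\nu\not\equiv0$, and the zeroes of all these functions lie in a fixed disc. By Hurwitz's theorem, a zero of $H_\nu$ of multiplicity $q$ is the limit of exactly $q$ zeroes of $H_{\nu^j}$, and the zeroes of the $H_{\nu^j}$ have no other limit point in $\Omega$.

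Every $\nu\in\M_0$ is a limit of elementary measures: move the mass of each cell of a fine partition to one point, and write it as a sum of matrices $w^*w$. With such a sequence $\nu^j$, the previous paragraph proves the first assertion. With an arbitrary sequence, it shows that for any $b'>b$ which is not a zero of $H_\nu$, the zeroes of $H_{\nu^j}$ in $(b',\infty)$ converge to those of $H_\nu$, with multiplicities. The remaining coordinates of $\Phi(\nu^j)$ and $\Phi(\nu)$ lie in $[b,b']$. Letting $b'\downarrow b$, we get $\Phi(\nu^j)\to\Phi(\nu)$.
\end{proof}

\section{Large deviations for $\nu_n$}\label{secnu}

\begin{propo}\label{ldpnu}
Under Assumptions \ref{AX} and \ref{AG}, $\I$ is a good rate function on $\M$, and $\nu_n$ satisfies the large deviation lower bound with rate function $\I$. If Assumption \ref{Agap} also holds, it satisfies the upper bound.
\end{propo}

\subsection{Properties of the rate function}
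The function $\Lambda$ is convex and finite near $0$. By Jensen's inequality and Taylor's formula,
\begin{equation}\label{taylor}
\Lambda(Y)\ge\Tr(Y\Sigma),\qquad \Lambda(Y)=\Tr(Y\Sigma)+O(\|Y\|^2)\quad\text{as }Y\to0 .
\end{equation}
As a supremum of continuous functions, $\I$ is lower semicontinuous. The choices $F=0$ and $F=\tau I_r$ give $\I\ge0$ and $\I(\nu)\ge\tau\Tr C_\nu-\Lambda(\tau I_r)$. So $\I$ is a good rate function.

Let $\mathcal D$ be the interior of $\{\Lambda<\infty\}$, on which $\Lambda$ is continuous, and let $\Cc_0=\{F\in\Cc:F(S)\subset\mathcal D\}$. We claim that
\begin{equation}\label{inner}
\I(\nu)=\sup_{F\in\Cc_0}\big\{\langle F,\nu\rangle-\Gamma(F)\big\}.
\end{equation}
Indeed, if $\Gamma(F)<\infty$, then $\Lambda(F(x))<\infty$ for $\mu$-almost every $x$. Hence $F(S)$ lies in the closure of the convex set $\{\Lambda<\infty\}$, of which $0$ is an interior point. For $0<t<1$ we thus have $tF\in\Cc_0$, and $\Gamma(tF)\le t\,\Gamma(F)$ by convexity. Letting $t\uparrow1$ proves \eqref{inner}.

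\subsection{The upper bound}
By independence, for $F\in\Cc$,
\begin{equation}\label{laplace}
\frac1n\log\E e^{n\langle F,\nu_n\rangle}=\frac1n\sum_{k=1}^n\Lambda(F(\la_k^n)).
\end{equation}
Taking $F=\tau I_r$ gives $\Pro(\Tr C_{\nu_n}>M)\le e^{-n(\tau M-\Lambda(\tau I_r))}$. So $\nu_n$ is exponentially tight, and it is enough to consider a compact set $B\subset\M$.

For $F\in\Cc_0$, the right-hand side of \eqref{laplace} converges to $\Gamma(F)$. In case (i) of Assumption \ref{Agap}, this is because $\Lambda\circ F$ is finite and continuous on a compact neighborhood of $S$, which eventually contains all the $\la_k^n$. In case (ii), $\Lambda\circ F$ is finite and continuous on $[a,b]$. This is our only use of Assumption \ref{Agap}.

Let $t<\inf_B\I$. By \eqref{inner}, finitely many open sets $\{\nu:\langle F,\nu\rangle-\Gamma(F)>t\}$ with $F\in\Cc_0$ cover $B$. By Chebyshev's inequality, $\nu_n$ lies in each of them with probability at most $e^{-nt+o(n)}$. This proves the upper bound.

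\subsection{The lower bound}
Let $O\subset\M$ be open and let $\nu\in O$ satisfy $\I(\nu)<\infty$. Cut $[a,b]$ into intervals $A_1,\dots,A_N$ at interior points which are atoms of neither $\mu$ nor $\nu$. A basic neighborhood of $\nu$ is defined by finitely many uniformly continuous functions. So if we take the intervals short enough, and then $\eta>0$ small enough, the events
\[
E_j=\{\|\nu_n(A_j)-\nu(A_j)\|<\eta\},\qquad 1\le j\le N,
\]
together imply $\nu_n\in O$. These events are independent. The matrix $n\,\nu_n(A_j)$ is a sum of $n_j$ independent copies of $Z$, where $n_j/n\to p_j:=\mu(A_j)$. We claim that
\begin{equation}\label{block}
\liminf_{n\to\infty}\frac1n\log\Pro(E_j)\ge-h_j,\quad\text{where } h_j=\sup_{\Lambda(Y)<\infty}\{\Tr(Y\nu(A_j))-p_j\Lambda(Y)\}.
\end{equation}
If $p_j>0$, this is Cram\'er's lower bound at $y=\nu(A_j)/p_j$. If $p_j=0$, then $A_j$ meets $S$ only at cut points. Taking $F=t\dist(\cdot,S)I_r$ in \eqref{defI} and letting $t\to\infty$ shows that $\nu$ is carried by $S$, so $\nu(A_j)=0$. As $\E\Tr\nu_n(A_j)\to0$, we get $\Pro(E_j)\to1$, and \eqref{block} holds again.

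It remains to check that $\sum_jh_j\le\I(\nu)$. Choose $Y_j$ with $\Lambda(Y_j)<\infty$. Make the step function $\sum_jY_j\mathbf 1_{A_j}$ into $F_\delta\in\Cc$ by interpolating linearly within distance $\delta$ of each cut point. By convexity and \eqref{taylor}, both $F_\delta$ and $\Lambda\circ F_\delta$ are bounded uniformly in $\delta$. The cut points carry no mass, so dominated convergence gives
\[
\sum_j\{\Tr(Y_j\nu(A_j))-p_j\Lambda(Y_j)\}=\lim_{\delta\downarrow0}\{\langle F_\delta,\nu\rangle-\Gamma(F_\delta)\}\le\I(\nu).
\]
Hence $\liminf\frac1n\log\Pro(\nu_n\in O)\ge-\I(\nu)$, and Proposition \ref{ldpnu} is proved. \qed

\section{Large deviations for the largest eigenvalues in the case without outliers}\label{secmain}

\subsection{Proof of the large deviation bounds}\label{contraction}
We first note that $\I=\infty$ outside $\M_0$. Indeed, in the orthonormalized model, if $C_\nu u=0$ with $u\ne0$, the constant function $F=-tuu^*$ gives
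\[
\I(\nu)\ge-\log\E e^{-t|Gu|^2},
\]
which tends to $+\infty$ with $t$ by Assumption \ref{AG}.

The level sets of $\I$ are thus compact subsets of the open set $\M_0$, on which $\Phi$ is continuous. So the infimum in \eqref{defL} is attained when it is finite, and $\{L\le t\}=\Phi(\{\I\le t\})$ is compact. Apply Proposition \ref{ldpnu} to the open set $\Phi^{-1}(O)$ and to the closed set $\Phi^{-1}(B)\cup(\M\setminus\M_0)$. This gives the two bounds for $\Phi(\nu_n)$, and hence for $\wtl^n$ by \eqref{approx}. Parts (1) and (2) of Theorem \ref{main} are proved.

\subsection{Identification of the minimizer}
The inequality in \eqref{taylor} shows that $\I(\Sigma\mu)=0$. Conversely, if $\I(\nu)=0$, then for $F\in\Cc$ and small $t$ of either sign,
\[
t\langle F,\nu\rangle\le\Gamma(tF)=t\langle F,\Sigma\mu\rangle+O(t^2),
\]
so that $\nu=\Sigma\mu$. Since the infimum in \eqref{defL} is attained, $L$ vanishes exactly at $\la^*=\Phi(\Sigma\mu)$.

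For fixed $F$ and small $t$ of either sign, \eqref{taylor} and \eqref{laplace} give
\[
\limsup_{n\to\infty}\frac1n\log\E e^{nt\langle F,\nu_n-\Sigma\mu\rangle}\le c_F\,t^2 .
\]
By Chebyshev's inequality and the Borel--Cantelli lemma, $\langle F,\nu_n\rangle\to\langle F,\Sigma\mu\rangle$ almost surely. Letting $F$ run through a countable dense set containing $I_r$, we obtain $\nu_n\to\Sigma\mu$ almost surely. Lemma \ref{cont} then gives $\wtl^n\to\la^*$, which proves part (3).

\subsection{Identification of the rate function}
This subsection only compares \eqref{defL} with the formula of \cite{BGM}, which we first recall. For small $\e>0$, let $\K_\e=[b+\e,1/\e]$, and let $\mathcal R_\e\subset\Cc$ consist of the functions
\[
F(x)=Y+\sum_{l=1}^M\frac{\Xi_l}{z_l-x},\qquad M\ge1,\quad Y,\Xi_l\in\Hr,\quad z_l\in\K_\e .
\]
For $C\in\Hr$ and a Lipschitz function $K:\K_\e\to\Hr$, put
\begin{equation}\label{Ieps}
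\mathbf I_\e(K,C)=\sup_{M,Y,\Xi_l,z_l}\Big\{\Tr\Big(YC+\sum_l\Xi_lK(z_l)\Big)-\Gamma(F)\Big\}.
\end{equation}
This is the function of \cite[Theorem 5.1]{BGM}, after integrating the piecewise constant test functions which appear there.

For $\alpha_1\ge\dots\ge\alpha_m\ge b$, let $\pi_\alpha(z)=\prod_{i:\alpha_i>b}(z-\alpha_i)$. The rate function of \cite[Theorem 6.1]{BGM} is $L'(\alpha)=\lim_{\e\downarrow0}\inf\mathbf I_\e(K,C)$. The infimum is over the pairs such that
\[
P_{\Theta,r}(K(z),C)=(-1)^{r-m}g(z)\pi_\alpha(z)\quad\text{on }\K_\e
\]
for some positive Lipschitz function $g$. Here $P_{\Theta,r}(K,C)$ is a polynomial. By its definition in \cite[Section 4]{BGM}, whenever $\Theta_C$ is defined it equals $(-1)^{r-m}\det(I_r-\Theta_CK)$ times a positive factor independent of $K$. For all other $\alpha$, both $L'$ and $L$ are infinite.

\begin{lem}\label{dual}
For $\nu\in\M$ we have $\mathbf I_\e(K_\nu,C_\nu)=\I(\nu)$. At all other pairs, $\mathbf I_\e$ is infinite.
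\end{lem}

\begin{proof}
The space $\mathcal R_\e$ is dense in $\Cc$, because a measure on $[a,b]$ whose Stieltjes transform vanishes on $\K_\e$ is zero. The function $\Gamma$ is continuous on the open set $\Cc_0$. So \eqref{inner} gives $\mathbf I_\e(K_\nu,C_\nu)=\I(\nu)$. This argument and \eqref{inner} are valid for any $\Hr$-valued measure $\nu$, nonnegative or not.

Suppose that $\mathbf I_\e(K,C)<\infty$. Since $\Gamma$ is bounded near $0$, the trace in \eqref{Ieps} is bounded above on a ball $\{\|F\|_\infty\le\gamma\}$. By linearity it depends only on $F$, and it is a bounded linear form on $\mathcal R_\e$. By the Riesz theorem it equals $\langle F,\nu\rangle$ for an $\Hr$-valued measure $\nu$. Hence $(K,C)=(K_\nu,C_\nu)$ and $\I(\nu)<\infty$. Finally, if $F\ge0$, then $\Gamma(-tF)\le0$, so $-t\langle F,\nu\rangle\le\I(\nu)$ for all $t>0$. Thus $\nu\in\M$.
\end{proof}

It follows that $L'(\alpha)=\lim_{\e\downarrow0}\inf_{N_\e}\I$, where $N_\e$ is the set of $\nu\in\M_0$ such that $H_\nu=g\pi_\alpha$ on $\K_\e$ with $g$ positive and Lipschitz.

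If $\Phi(\nu)=\alpha$, then $H_\nu/\pi_\alpha$ is real analytic and has no zero on $(b,\infty)$, and it is positive near $+\infty$. So $\nu\in N_\e$, and $L'(\alpha)\le L(\alpha)$.

Conversely, let $t>L'(\alpha)$, and for small $\e$ choose $\nu^\e\in N_\e$ with $\I(\nu^\e)\le t$. The map $\Phi$ is bounded on the compact set $\{\I\le t\}$, so for small $\e$ the function $H_{\nu^\e}$ has no zero beyond $1/\e$. Its zeroes in $[b+\e,\infty)$ are then exactly those of $\pi_\alpha$, and $|\Phi_i(\nu^\e)-\alpha_i|\le\e$ for all $i$. Hence $\alpha$ belongs to the closed set $\Phi(\{\I\le t\})=\{L\le t\}$. So $L=L'$, which completes the proof of Theorem \ref{main}. \qed

\section{Large deviations for the largest eigenvalues in the case with outliers}\label{secout}

We prove Theorem \ref{out}. As in Section \ref{scheme}, we may assume that the $p$ outliers are equal to $\ell_1,\dots,\ell_p$ and that the other eigenvalues lie in $[a,b]$. Let $\Delta=\diag(\ell_1,\dots,\ell_p)$. For $\nu\in\M_0$ and a $p\times r$ matrix $W$ with rows $w_1,\dots,w_p$, put $C=C_\nu+W^*W$ and
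\[
H_{\nu,W}(z)=\det\begin{pmatrix}z-\Delta&W\\ \Theta_CW^*&I_r-\Theta_CK_\nu(z)\end{pmatrix}.
\]
This function is holomorphic on all of $\Omega$, with no poles at the $\ell_i$. It depends continuously on $(\nu,W)$, and $z^{-p}H_{\nu,W}(z)\to1$ at infinity, locally uniformly in $(\nu,W)$.

Let $\nu$ be elementary, with $D$ and $V$ as in \eqref{det}. Let $\widehat D=\Delta\oplus D$, and let $\widehat V$ be $W$ stacked on top of $V$. Taking the Schur complement of $z-\Delta$ gives
\[
H_{\nu,W}(z)=\det(z-\Delta)\det\big(I_r-\Theta_C\widehat V^*(z-\widehat D)^{-1}\widehat V\big)
=\frac{\det(z-\widehat D-\widehat V\Theta_C\widehat V^*)}{\det(z-D)} .
\]
The equality of the two outer terms extends by continuity to all of $\Omega$. The proof of Lemma \ref{cont} now applies with $m+p^+$ in place of $m$. Thus the zeroes of $H_{\nu,W}$ in $(b,\infty)$, ordered and completed with copies of $b$, define a continuous map $\Phi^o(\nu,W)\in\R^{m+p^+}$. Moreover $(\wtl_1^n,\dots,\wtl_{m+p^+}^n)$ differs from $\Phi^o(\nu_n,W_n)$ by at most a deterministic $o(1)$. Here $W_n$ consists of the $p$ rows of $V_n$ at the outliers, and the sum defining $\nu_n$ runs over the other indices.

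Omitting $p$ indices changes nothing in the proof of Proposition \ref{ldpnu}. The measure $\nu_n$ and the rows of $W_n$ are independent, and each is exponentially tight by Assumption \ref{AG}. So $(\nu_n,W_n)$ satisfies an LDP whose rate function is the sum of the individual ones \cite[Exercise 4.2.7]{DZ}. Contracting as in Section \ref{contraction}, we obtain the theorem with
\begin{equation}\label{defLo}
L^o(\alpha)=\inf\Big\{\I(\nu)+\sum_{i=1}^pI(w_i):\ \nu\in\M_0,\ \Phi^o(\nu,W)=\alpha\Big\}.
\end{equation}
\qed

\section{Appendix: an eigenvalue in a gap}

We prove Proposition \ref{counter}. Take $r=m=2$, $\Theta=I_2$, $v=(1,1)$ and $e=(1,0)$. Let $G=v$ with probability $1-\kappa$, and $G=\xi e$ with probability $\kappa$, where $\xi$ is an independent standard Gaussian variable. The parameter $\kappa>0$ will be chosen small. Let $X_n$ have the eigenvalues $1$ and $-1$, each with multiplicity $\lfloor n/2\rfloor$, and also the eigenvalue $0$ when $n$ is odd. Assumptions \ref{AX} and \ref{AG} hold, with $\mu=\frac12(\delta_1+\delta_{-1})$. Since the perturbation is nonnegative, $\wtl^n=\Phi(\nu_n)$ for $n\ge4$. We exhibit a point $\alpha$ which is exponentially easier to reach for odd $n$ than for even $n$.

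\emph{Step I: the point $\alpha$.} For a finite positive measure $\sigma$ on $[-1,1]$, let $\nu^\sigma=v^*v\,\mu+e^*e\,\sigma$. With $h(z)=z/(z^2-1)$ and $k_\sigma(z)=\int(z-x)^{-1}\sigma(\ud x)$, we find
\begin{equation}\label{Hsigma}
H_{\nu^\sigma}=1-2h-(1-h)k_\sigma .
\end{equation}
For $\sigma=3\delta_0$ this equals $Q(z)/(z(z^2-1))$, where $Q(z)=z^3-5z^2+2z+3$. The values of $Q$ at $-1$, $-\frac12$, $1$, $2$ are $-5$, $\frac58$, $1$, $-5$. Its roots therefore satisfy $\alpha_1>2>\alpha_2>1$ and $\beta<-\frac12$. We put $\alpha=(\alpha_1,\alpha_2)=\Phi(\nu^{3\delta_0})$, and note that $3/(\alpha_1\alpha_2)=-\beta>\frac12$.

Suppose that $\sigma=c_+\delta_1+c_-\delta_{-1}$ also gives $\Phi(\nu^\sigma)=\alpha$. At a zero of \eqref{Hsigma} we have $h\neq1$, so the value of $k_\sigma$ there is determined: $k_\sigma(\alpha_i)=3/\alpha_i$. Hence $\alpha_1$ and $\alpha_2$ are the roots of
\[
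z(z^2-1)\big(k_\sigma(z)-3/z\big)=(c_++c_--3)z^2+(c_+-c_-)z+3 .
\]
Taking the product of the roots, we get
\begin{equation}\label{cost}
c_++c_-=3+\frac{3}{\alpha_1\alpha_2}>\frac72 .
\end{equation}

\emph{Step II: even $n$.} In this case
\[
\nu_n=\sum_\pm\big((\tfrac12-s_\pm)v^*v+c_\pm e^*e\big)\delta_{\pm1},
\]
where $ns_\pm$ is the number of Gaussian rows at the eigenvalue $\pm1$, and $nc_\pm$ is the sum of their squared norms. Consider measures of this form on the compact parameter set
\[
0\le s_\pm\le\tfrac12,\qquad c_\pm\ge0,\qquad c_++c_-\le\tfrac72 .
\]
There $\Phi$ is continuous, and by \eqref{cost} it differs from $\alpha$ when $s_+=s_-=0$. So there is $\eta>0$, independent of $\kappa$, such that $|\wtl^n-\alpha|<\eta$ forces $s_++s_->\eta$ or $c_++c_->\frac72$.

The first event has probability at most $2^n\kappa^{\eta n}$. For the second we use Chebyshev's inequality and $\E e^{0.48\,\xi^2}=5$. For $\kappa$ small enough, we obtain
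\begin{equation}\label{even}
\Pro(|\wtl^n-\alpha|<\eta)\le(2\kappa^\eta)^n+\big(e^{-1.68}(1+4\kappa)\big)^n\le2e^{-1.6\,n}.
\end{equation}

\emph{Step III: odd $n$.} Consider the event that the row at the eigenvalue $0$ is the only Gaussian one, and that $\sqrt{3n}\le\xi\le\sqrt{3n}+1$ for this row. Its probability is $(1-\kappa)^ne^{-3n/2+o(n)}$. On this event,
\[
\nu_n=\frac{n-1}{n}\,v^*v\,\mu+\frac{\xi^2}{n}\,e^*e\,\delta_0
\]
tends uniformly to $\nu^{3\delta_0}$, so that $|\wtl^n-\alpha|\le\eta/2$ for large $n$.

Fix $\kappa$ so small that \eqref{even} holds and $\frac32-\log(1-\kappa)<1.6$. Suppose that $\wtl^n$ satisfied an LDP. By Step III and the upper bound, the rate function would take a value below $1.6$ on the closed ball with center $\alpha$ and radius $\eta/2$. By \eqref{even} and the lower bound, it would be at least $1.6$ on the open ball of radius $\eta$. This is a contradiction. \qed

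\end{document}
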